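\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\bC}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cD}{\mathcal D}\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}\newcommand{\cL}{\mathcal L}\newcommand{\sK}{\mathsf K}
\newcommand{\fm}{\mathfrak m}\newcommand{\fo}{\mathfrak o}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Nm}{Nm}
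\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\im}{im}

\begin{document}
\title{Torsion in the $K$-theory of non-commutative Bernoulli shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine $K_*(\cO_{n+1}^{\otimes N}\rtimes\Z/N)$ for all $n$ and $N$. This
answers the cyclic case of a question of Chakraborty, Echterhoff, Kranz and
Nishikawa. Together with a divisibility theorem for arbitrary finite groups, it
lets us evaluate their formula for $K_*(A^{\otimes G}\rtimes_rG)$ when $G$ is
infinite and $K_*(A)$ is finitely generated. Each summand $\Z/p^a$ of $K_*(A)$
produces the groups $\Z/p^k$ for $k$ in an interval. We find its lower end for
every $G$, and its upper end for a class of groups which includes those whose
finite $p$-subgroups are cyclic.
\end{abstract}

\maketitle
\tableofcontents

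\section{Introduction}

Let $G$ be a countable group satisfying the Baum--Connes conjecture with
coefficients (BCC). Let $A$ be a separable unital $C^*$-algebra in the UCT class
such that $K_*(\bC)\to K_*(A)$ is split injective, with cokernel
$\tilde K_*(A)$. Chakraborty, Echterhoff, Kranz and Nishikawa
\cite[Theorem B]{CEKN} proved that
\begin{equation}\label{eq-CEKN}
K_*(A^{\otimes G}\rtimes_rG)\cong K_*(C^*_r(G))\oplus
\bigoplus_{[F]}K_*(B^{\otimes F}\rtimes G_F).
\end{equation}
Here $[F]$ runs through the orbits of nonempty finite subsets of $G$, $G_F$ is
the stabilizer, and $B$ is a UCT algebra with $K_*(B)\cong\tilde K_*(A)$. Our
aim is to evaluate the right-hand side when both $G$ and $K_*(A)$ have torsion.

This requires the groups $K_*(\cO_{n+1}^{\otimes H}\rtimes H)$ for finite $H$.
It is asked in \cite[Section 4]{CEKN} whether they can be computed, at least for
all cyclic groups $H=C_N$. Izumi \cite{Izumi} settled $N=2$, the case $N=3$ is
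announced in \cite{CEKN}, and Bunke \cite{Bunke} treated primes $N$ not dividing
$n$. For full symmetric groups there is related work of McClure
\cite[Chapter IX]{BMMS}.

For a prime $p$, let $p^{c_p}$ and $p^{f_p}$ be the suprema, possibly infinite,
of the orders of the cyclic $p$-subgroups and of all finite $p$-subgroups of
$G$. For $a\ge1$ put
\[
k_-(p^a)=\begin{cases}a,&c_p=0,\\
\max(1,\,a-1-\lfloor c_p/2\rfloor),&c_p>0.\end{cases}
\]
Let $p^{k_+(p^a)}$ be the supremum of the exponents of
$K_*(\cO_{p^a+1}^{\otimes P}\rtimes P)$ over the finite $p$-subgroups $P$ of $G$.

\begin{introtheorem}[Section \ref{sec-infinite}]\label{thmA}
Let $G$ and $A$ be as above, with $G$ infinite and $K_*(A)$ finitely generated.
Put $\rho_0=\operatorname{rank}\tilde K_*(A)$ and
$\rho_1=\operatorname{rank}K_1(A)$. For $\ep=0,1$ we have
\[
K_\ep(A^{\otimes G}\rtimes_rG)\cong K_\ep(C^*_r(G))\oplus\bigoplus_{\N}
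\Bigl(\Z^{\rho_\ep}\oplus\bigoplus_{p^a}\
\bigoplus_{k_-(p^a)\le k\le k_+(p^a)}\Z/p^k\Bigr),
\]
where $p^a$ runs through the prime powers such that $\Z/p^a$ is a direct summand
of $K_*(A)$. Moreover
\[
a+c_p\le k_+(p^a)\le a+f_p.
\]
In particular $k_+(p^a)=a+c_p$ if all finite $p$-subgroups of $G$ are cyclic, or
if $c_p=\infty$.
\end{introtheorem}

The main ingredient is a closed formula for cyclic groups. Fix $p^a$. A
\emph{level} is a power $d=p^i$, and a \emph{block} is an interval of integers
$I=[2kd,(2k+1)d)$ with $k\ge0$ and $d$ a level. Two blocks are nested or
disjoint. With $\varphi$ denoting Euler's function, put
\[
e_i=\max(0,\,a-1-\lfloor i/2\rfloor),\qquad j_i=\varphi(p^i)(a-e_i-\lambda_i).
\]
Here $\lambda_0=0$, and for $i\ge1$ we set $\lambda_i=\frac i2+\frac1{p-1}$ if
$p$ is odd and $\lambda_i=\frac{i+1}2$ if $p=2$. Let $h$ be a level. For a block
$I\subseteq[0,h)$ of size $p^i$, let $\nu(I)$ be the number of blocks $I'$ with
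$I\subsetneq I'\subseteq[0,h)$, and put $\ell(I)=e_i+\nu(I)$ and $j(I)=j_i$. We
shall see that there is a finite abelian $p$-group $\Gamma(h)$ which has, for
every $r\ge0$, exactly
\[
m_r(h)=\sum_{\ell(I)>r}\varphi(|I|)+\sum_{\ell(I)=r}j(I)
\]
cyclic summands of order greater than $p^r$. Finally, put
\[
b_\ep(k)=(-1)^\ep\frac{\varphi(k)}2+
\frac1{4k}\sum_{l\mid k,\ l\text{ odd}}\varphi(l)\,2^{k/l}.
\]

\begin{introtheorem}[Section \ref{sec-cyclic}]\label{thmB}
For every prime power $p^a$, every $N\ge1$ and $\ep=0,1$,
\[
K_\ep\bigl(\cO_{p^a+1}^{\otimes N}\rtimes C_N\bigr)\cong
\bigoplus_h\Gamma(h)^{\sigma_\ep(h)}.
\]
Here $h$ runs through the levels dividing $N$, and the multiplicities are
determined by the triangular system
\[
\sum_{h\ge d}\Bigl\lceil\frac h{2d}\Bigr\rceil\sigma_\ep(h)=
\sum_{k\mid N,\ p\nmid k}\varphi(k)\,b_\ep\Bigl(\frac N{kd}\Bigr)
\qquad(d\text{ a level dividing }N).
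\]
For arbitrary $n$, the group $K_\ep(\cO_{n+1}^{\otimes N}\rtimes C_N)$ is the
sum of these groups over the prime powers $p^a$ exactly dividing $n$.
\end{introtheorem}

The hardest range is $p^{2a}\mid N$, where some $j_i$ are negative. We do not
obtain a closed formula for non-cyclic finite groups, and we do not determine
$k_+$ when $c_p<f_p$.

To prove Theorem \ref{thmB}, we express the group as twisted equivariant
$K$-theory of a torus. On an infinite cyclic cover the twist disappears, and the
group becomes the cokernel of a $q$-difference operator. We bound the number of
its cyclic summands of order $>p^r$ from above, for each $r$. These bounds add
up to the valuation of the determinant, so all of them are equalities.

Section \ref{sec-general} contains the reductions. The difference operator is
constructed in Section \ref{sec-torus} and estimated in Section \ref{sec-level}.
Theorems \ref{thmB} and \ref{thmA} are proved in Sections \ref{sec-cyclic} and
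\ref{sec-infinite}, and Section \ref{sec-examples} gives examples.

\section{General strategy}\label{sec-general}

For a finite group $H$ we write $K^H_*(D)=K_*(D\rtimes H)$. We use the following
known facts.
\begin{enumerate}[(F1)]
\item $D\mapsto D^{\otimes H}$ defines a symmetric monoidal functor
$KK\to KK^H$ (\cite[Theorem 2.1]{Izumi}, \cite[Lemma 2.4]{CEKN}, \cite{Bunke}).
\item $K^*_H(V)$ is finitely generated and free for every real representation
$V$ of $H$ \cite{Karoubi}.
\item $K^H_*(\cO_{p^a+1}^{\otimes H})$ is a finite $p$-group
\cite[Theorem E]{CEKN}.
\end{enumerate}
Call $\bC$, the algebras $\cO_{p^a+1}$, and their suspensions \emph{elementary}.

\begin{lemma}\label{lem-dec}
Let $D$ be a UCT algebra with finitely generated $K$-theory. Then
$K^H_*(D^{\otimes H})$ is a finite sum of groups $K^{H'}_*(E^{\otimes H'})$ with
$H'\subseteq H$ and $E$ elementary. Only those $p^a$ occur for which $\Z/p^a$ is
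a summand of $K_*(D)$.
\end{lemma}
\begin{proof}
By (F1) we may assume $D=E_1\oplus\dots\oplus E_l$ with $E_j$ elementary. Summing
over the orbits of maps $f\colon H\to\{1,\dots,l\}$ gives
\begin{equation}\label{eq-colour}
K^H_*(D^{\otimes H})\cong\bigoplus_{[f]}K^{H_f}_*\Bigl(\bigl(\textstyle
\bigotimes_{x\in H_f\backslash H}E_{f(x)}\bigr)^{\otimes H_f}\Bigr).
\end{equation}
For nonconstant $f$, use the K\"unneth theorem and induction on $|H|$.
\end{proof}

Formula \eqref{eq-colour} also proves the last sentence of Theorem \ref{thmB},
because tensor products involving two different primes are $KK$-trivial. From
now on let $n=p^a$ and $M=S^2\cup_ne^3$. The algebras of functions on $\Sigma M$
and $M$ vanishing at the base point are $KK$-equivalent to $\cO_{n+1}$ and
$S\cO_{n+1}$. Let $1_H\in\tilde K^0_H((\Sigma M)^{\wedge H})$ be the pullback of
the Thom class of $(S^4)^{\wedge H}$.

\begin{lemma}\label{lem-unit}\leavevmode
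\begin{enumerate}[\upshape(a)]
\item $\tilde K^\ep_H((\Sigma M)^{\wedge H})$ is Pontryagin dual to
$\tilde K^{\ep+1}_H(M^{\wedge H})$, compatibly with the action of real-valued
characters in $R(H)$.
\item Let $\xi\in R(H)$ and let $Y$ be a finite pointed $H$-complex. If
$\xi1_H=0$, then $\xi$ annihilates $\tilde K^*_H(M^{\wedge H}\wedge Y)$. If
$\xi1_H$ is a transfer from a subgroup $C$, then $\xi$ annihilates the kernel of
restriction to $C$.
\item Fix $k\ge1$. For a level $d$, let $\xi_d\in R(C_d)$ have character $p^k$ on
generators and $0$ elsewhere. If $\xi_d1_{C_d}$ is zero, or a transfer from
$C\subsetneq C_d$, then the same holds for $\xi_{pd}1_{C_{pd}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The algebras $\cO_{n+1}$ and $S\cO_{n+1}$ are dual in $KK$. By (F1),
$K^H_*(\cO_{n+1}^{\otimes H})\cong KK_*((S\cO_{n+1})^{\otimes H}\rtimes H,\bC)$.
Now apply the UCT and (F3).

(b) The identity of $\cO_{n+1}$ has order $n$ in $KK$. So the collapse map
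$\Sigma M\wedge M\to S^4\wedge M$ induces a split monomorphism in $KK$. By (F1),
exterior product with $1_H$ is injective on $\tilde K^*_H(M^{\wedge H}\wedge Y)$.
Both claims follow, the second by Frobenius reciprocity.

(c) Tensor induction of complexes of vector bundles from $C_d$ to $C_{pd}$
(compare \cite{Atiyah}) is multiplicative and takes $1_{C_d}$ to $1_{C_{pd}}$.
Comparing characters, it takes $\xi_d$ to $\xi_{pd}+p^{pk-k-1}\Ind\xi_d$. By
distributivity it takes transfers from $C$ to transfers from $C$, since all
stabilizers in $\operatorname{Map}_{C_d}(C_{pd},C_d/C)$ equal $C$. Finally,
$(\Ind\xi_d)1_{C_{pd}}=\Ind(\xi_d1_{C_d}\times1_{C_d}\times\dots\times1_{C_d})$.
\end{proof}

Let $\sK^*_H(Y)$ be the $p$-adic $K$-theory of the Borel construction of $Y$. For
a $p$-group $P$ and finite $Y$, it equals $K^*_P(Y)\otimes\Z_p$ \cite{AS}. If
$H=C\times P$ with $C$ cyclic of order prime to $p$, localization \cite{Segal}
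gives
\begin{equation}\label{eq-prime-to-p}
K^*_H(Y)\otimes\Z_p\cong\bigoplus_{C'\subseteq C}
\sK^*_{H/C'}(Y^{C'})^{\varphi(|C'|)},
\end{equation}
and $\sK^*_{H/C'}$ is a direct summand of $\sK^*_P$.

A \emph{twist} is a map to $BGL_1(KU_p)$. At $p$, the space $M$ is the Thom space
of the $S^2$-fibration over $T=\R/\Z$ with monodromy of degree $1+n$. Hence
$M^{\wedge H}$ is a Thom space over $T^H$, and
\[
\tilde\sK^*_H(M^{\wedge H})=\sK^*_H(T^H;\tau)
\]
for a twist $\tau$ on the Borel construction. Let $u=(1+n)^{\pm1}$ be the
monodromy on the cohomology of $S^2$. We only use that $\val(u-1)=a$, where
$\val(p)=1$.

\section{The $K$-theory of the torus}\label{sec-torus}

In Sections \ref{sec-torus}--\ref{sec-cyclic}, $H=C_N$ and $\sK=\sK_H$. Put
$\Lambda=\Z_p[[s]]$, $q=1+s$ and $\fm=(p,s)$. We write $\sim$ for equality up to
a unit, $\Phi_d\in\Lambda$ for the cyclotomic polynomial in $q$, and $\zeta_d$ for
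one of its roots. The groups $\sK^*(Y)$ are $\Lambda$-modules, with $q$ acting as
a faithful character. For finite $Y$, localization and the Chern character give
\begin{equation}\label{eq-levels}
\sK^*(Y)\otimes\Q\cong\prod_{\text{levels }d\mid N}
H^*(Y^{C_d};\Q_p(\zeta_d))^H .
\end{equation}
An identity holds \emph{at level $d$} if it holds in the $d$-th factor.

Let $J\subset\Z[H]$ be the augmentation ideal. Then $\tilde T=\R^H/J$ is an
infinite cyclic cover of $T^H$, and it retracts equivariantly onto an
$(N-1)$-torus. The sum of the coordinates is called the height. Let $\mu$ be
pullback along the deck transformation raising the height by one. Fix
$\ep\in\{0,1\}$ and put
\[
\cR=\sK^0(\tilde T),\qquad\cM=\tilde\sK^0(\tilde T_+\wedge(S^\ep)^{\wedge H}).
\]
The set $\tilde T^{C_d}$ has $d$ components, indexed by the height $j\in[0,d)$ of
a lattice point. They are permuted cyclically by $\mu$, and each is a copy of the
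space $\tilde T$ for $C_{N/d}$. A character computation shows that $b_\ep(k)$ is
the dimension of the $C_k$-invariants in $\bigwedge^{\ep+2*}(\Q^k/\Q)$. Using
Poincar\'e duality for $\ep=1$, we see that $\cM$ has dimension $d\,b_\ep(N/d)$
at level $d$.

We filter by height, as in \cite{BB}. Let $Y_w\subset\tilde T$ be the union of the
closed lattice cubes with all heights in $[0,w]$. Then $Y_w/Y_{w-1}$ is the
unreduced suspension of the $(w-1)$-skeleton of the simplex on $H$. It is a wedge
of $\binom{N-1}w$ spheres of dimension $w$, and it is equivariantly contractible
for $w\ge N$. Comparing Betti numbers gives $H^*(Y_w)=H^{\le w}(\tilde T)$. The
$j$-th component of $Y_w^{C_d}$ is the space $Y_{\lfloor(w-j)/d\rfloor}$ for
$C_{N/d}$.

Put $S_{w+\ep N}=(Y_w/Y_{w-1})\wedge(S^\ep)^{\wedge H}$. The deck transformation
induces the inclusions $S_{w-1}\subseteq S_w$. The quotient $S_w/S_{w-1}$ is a
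wedge of spheres $S^F$, indexed by $w$-element subsets $F$ of a free $H$-set. For
$C\subseteq C_{\gcd(w,N)}$, the complex $S_{w-1}^C$ has dimension at most
$w/|C|-1$, while $S^C_w$ is $(w/|C|-1)$-connected. Therefore
\begin{equation}\label{eq-null}
S_{w-1}\to S_w\text{ is null-homotopic over }C_{\gcd(w,N)}.
\end{equation}

The next proof uses an idea from the theory of endo-permutation modules
\cite{Dade}.

\begin{lemma}\label{lem-cyclic}
$\tilde\sK^*(S_w)$ is a direct sum of modules $\Lambda/P$, where each $P$ is a
product of distinct $\Phi_d$. The same holds for every subgroup of $H$.
\end{lemma}
\begin{proof}
Put $V_w=\tilde H^w(S_w;\Z_p)$, $E=\tilde H^w(S_w/S_{w-1};\Z_p)$ and
$C=C_{\gcd(w,N)}$. By \eqref{eq-null}, the sequence $0\to V_{w-1}\to E\to V_w\to0$
splits over $C$. The module $E$ is induced from $C$. Also $\End E$ is a
permutation module, since the sign of $g\in C$ on an invariant set $F$ depends
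only on $g$ and $w$. Hence $\Hom(V_w,E)$ and $\Hom(E,V_{w-1})$ are induced from
$C$ and are summands of permutation modules. Both contain $\Hom(V_w,V_{w-1})$ as a
$C$-summand, so Schanuel's lemma gives
\[
\End V_w\oplus\Hom(E,V_{w-1})\cong\End V_{w-1}\oplus\Hom(V_w,E).
\]
By induction $\End V_w$ is a summand of a permutation module. Thus
$H^{\rm odd}(H;\End V_w)=0$, and likewise for subgroups.

Consider the $KU_p$-module $\mathcal S=F(S_w,KU_p)$ with its $H$-action. The
homotopy fixed point spectral sequence of $\End\mathcal S$ collapses. So the
finite $\Z_p$-algebra $\pi_0(\End\mathcal S)^{hH}$ maps onto $\End_HV_w$, which
maps onto $\End_H(V_w/p)$. By lifting idempotents we split $\mathcal S$ into
summands whose homotopy $V$ is indecomposable modulo $p$, hence cyclic.

Let $K^0,K^1$ be the homotopy groups of the homotopy fixed points of one summand.
The Gysin sequence of $q$ gives exact sequences
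$0\to K^j/s\to\pi^j\to K^{j+1}[s]\to0$, where $\pi^0,\pi^1$ are, in some order,
the invariants and coinvariants of $V$. Either one of these is zero and the other
is finite cyclic, or both are $\Z_p$. As $K^j/s$ and $K^j[s]$ have equal rank, in
both cases at most one $K^j$ is nonzero, it is cyclic, and $K^j[s]$ is
torsion-free. Then $K^j$ is torsion-free, and so has the stated form.
\end{proof}

The spectral sequence of the height filtration collapses rationally by
\eqref{eq-levels}, so it collapses by Lemma \ref{lem-cyclic}. In particular
$\tilde\sK^*_C(\tilde T_+\wedge(S^\ep)^{\wedge H})$ is torsion-free for all
$C\subseteq H$. We obtain $\cR$-submodules $\cM^{\ge w}$ with
$\gr^w=\tilde\sK^0(S_w)$. A class lies in $\cM^{\ge w}$ if and only if, at each
level $d$, its part of degree $k$ on component $j$ vanishes for $kd+j<w$.

The map $\theta\colon\gr^w\to\gr^{w-1}$ induced by $\mu$ is zero at the levels
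dividing $w$ and bijective at the others. Its cokernel is torsion-free by (F2).
Hence
\begin{equation}\label{eq-image}
\im\theta=\{g\in\gr^{w-1}:g\text{ vanishes at all levels dividing }w\}.
\end{equation}

\subsection*{A ring of polynomials}
Put $(q)_k=\prod_{j=1}^k(1-q^j)$ and
\[
x_w=\frac{(X-1)(X-q)\cdots(X-q^{w-1})}{(q)_{\lfloor w/2\rfloor}},\qquad
y_d=\frac{(X^d-1)^2}{q^d-1}.
\]
Let $\cD$ be the $\Lambda$-span of all $x_v$, and $\cD^{\ge w}$ the span of those
with $v\ge w$. A product of $d$ consecutive factors $X-q^j$ is congruent to
$X^d-1$ modulo $\Phi_d$. Comparing leading coefficients, we get
$\cD_{(\Phi_d)}=\Lambda_{(\Phi_d)}[X,y_d]$ for each level $d$. At any other prime
$\mathfrak p$ of height one, $\cD_{\mathfrak p}=\Lambda_{\mathfrak p}[X]$. Being
the intersection of these localizations, $\cD$ is a ring containing all $y_d$. The
$\cD^{\ge w}$ are ideals.

An identity in $\cD$ holds \emph{at level $d$} if it holds in
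\[
\cD_{(\Phi_d)}/(\Phi_d,X^d-1)=\Q_p(\zeta_d)[X,y_d]/(X^d-1).
\]
There $x_w$ vanishes unless $w$ lies in a block of size $d$, and the other $x_w$
are linearly independent. A product of two elements vanishing at level $d$ lies in
$\Phi_d\cD$.

Let $\mu$ act by $X\mapsto qX$. Then
\begin{equation}\label{eq-theta}
\mu x_w=q^wx_w+\theta_wx_{w-1},\qquad
\theta_w\sim\prod_{\max I=w-1}\Phi_{|I|},
\end{equation}
the product being over blocks. Indeed $\theta_w\sim q^w-1$ for odd $w$, and
$\theta_w\sim1+q^{w/2}$ for even $w$. If $[w,w+d)$ is a block, then at each level
$d'\le d$ the element $x_w$ is a scalar multiple of a power of $y_{d'}$, so it is
$\mu$-invariant there. By Lucas' theorem on binomial coefficients,
\begin{equation}\label{eq-product}
x_w\,\mu^{-w}(x_v)\sim x_{w+v}\qquad(0\le v<d).
\end{equation}
For $p=2$, \eqref{eq-product} also holds with $w=d\ge2$.

The use of $\delta$ below is modelled on the $q$-divided powers of
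\cite{Pridham,BS}.

\begin{lemma}\label{lem-D}
There is a homomorphism of $\Lambda$-algebras $\cD\to\cR$ which commutes with
$\mu$, respects levels, and satisfies
$\cD^{\ge v}f\subseteq\cM^{\ge v+w}$ for $\mu$-invariant $f\in\cM^{\ge w}$. At
level $d$, it maps $X$ to the constant $\zeta_d^j$ on component $j$.
\end{lemma}
\begin{proof}
A faithful character of $J/J^2\cong H$ defines a flat equivariant line bundle
$\cL$ on $\tilde T$. We choose it with fibre $q^j$ at the lattice point of height
$j$. Non-equivariantly $\cL$ is trivial. The space $(S(\bC_q)\times\tilde T)/H$
fibres over a circle, and $\cL$ is trivial over each of two covering arcs. So
$\cL\oplus\cL$ has a unit section there. This gives a fibrewise proper $H$-map
$\tilde T\times\bC_q\to\cL\oplus\cL$. Comparing Thom classes yields $y\in\cR$ with
$(q-1)y=(\cL-1)^2$. The non-equivariant Chern character $\omega$ of $y$ is pure of
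degree two, because both bundles are non-equivariantly trivial.

For levels $k\ge d$, the class $\psi^k(y)$ equals $k\omega$ at level $d$. So
$X\mapsto\cL$, $y_d\mapsto d\omega$ at each level $d$ defines a $\mu$-equivariant
map $\cD\to\cR\otimes\Q$ with $y_k\mapsto\psi^k(y)$ for all levels $k$. The
assertion on filtrations can be read off level by level.

It remains to prove integrality. Let $\psi(q)=q^p$, $\psi(X)=X^p$ and
$\delta(g)=(\psi g-g^p)/p$. Then $\delta^i(y_1)$ lies in
$\Z[\frac1p][y_1,y_p,\dots]\cap\Lambda_{(p)}[X]\subseteq\cD$, and it maps to
$\delta^i(y)\in\cR$. It has degree $2p^i$ and leading coefficient
$\sim(q)_{p^i}^{-1}$. This follows by induction from
$(q)_{pd}\sim(q)_d^p\,\Phi_{pd}\sim\psi((q)_d)\,s^{pd-d}$ and $\Phi_{pd}(1)=p$.
Hence the products $(X-1)^l\prod_i\delta^i(y_1)^{k_i}$ with $l<2$ and $k_i<p$
form a basis of $\cD$.
\end{proof}

\begin{proposition}\label{prop-strings}
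There are $\mu$-invariant classes $f_\alpha\in\cM^{\ge w_\alpha}$ and levels
$h_\alpha\mid N$ with $2h_\alpha\mid w_\alpha$, such that $f_\alpha$ vanishes at
all levels $>h_\alpha$ and
\[
\gr^w=\bigoplus_{0\le v=w-w_\alpha<h_\alpha}\Lambda x_vf_\alpha,\qquad
\Lambda x_vf_\alpha\cong\Lambda\Big/\prod_{v\in I\subseteq[0,h_\alpha)}\Phi_{|I|}.
\]
In particular $\sum_{h_\alpha\ge d}\lceil h_\alpha/2d\rceil=b_\ep(N/d)$. For
$\ep=0$, one of the $f_\alpha$ is $1$.
\end{proposition}
\begin{proof}
We use induction on $w$. By \eqref{eq-image} and \eqref{eq-theta}, the elements
$x_vf_\alpha$ with $0<v=w-w_\alpha<h_\alpha$ map to generators of a decomposition
of $\im\theta$ into nonzero cyclic modules. If $w$ is odd, then $\theta$ is
injective and we are done. Otherwise let $d$ be the largest level dividing $N$
with $2d\mid w$. Only levels $d'$ with $\lfloor w/d'\rfloor$ even occur in
$\gr^w$, so $\ker\theta$ is the kernel of $q^d-1$.

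For $d'\le d$, \eqref{eq-null} makes $\tilde\sK^*_{C_{d'}}(S_w)$ a summand of the
$K$-theory of a wedge of complex representation spheres. So it is even and
torsion-free. By the Gysin sequence of $q^{d'}$, the module $\gr^w/(q^{d'}-1)$
embeds into it. Thus each summand $\Lambda/P$ from Lemma \ref{lem-cyclic}
satisfies $P\mid q^{d'}-1$ or $q^{d'}-1\mid P$. It follows that either $P=q^h-1$
with $h\le d$, or $P$ is a proper multiple of $q^d-1$. Call these summands short
and long.

By Nakayama's lemma, $\gr^w$ is generated by the short summands and the elements
$x_vf_\alpha$ above. There are as many of these elements as long summands, since
both families give minimal generating sets of $\im\theta$. The long summands and
the modules $\Lambda/\prod\Phi_{|I|}$ in the statement all contain every level
$\le d$. So the ranks agree, the sum is direct, and the annihilators are as
stated.

Finally, a generator of a short summand comes from $\tilde\sK^0(S_w/S_{w-1})$.
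Lift it to $\cM$ by pulling back along the coordinate projections of $T^H$ onto
the spheres $S^F$ and transferring to $H$. The lift is $\mu$-invariant and lies in
$\cM^{\ge w}$. At a level $d'$ it is homogeneous of degree $w/d'$, so it vanishes
wherever its leading term does. These lifts are the new $f_\alpha$.
\end{proof}

\subsection*{The twist}
Put $\eta_d=q^{d/p}-1$ if $p$ is odd and $d>1$, and $\eta_d=1$ otherwise. Then
$z_d=\eta_dx_{d-1}$ generates the submodule of $\Lambda x_{d-1}$ which vanishes at
all levels $<d$. Write $\Nm_d(g)$ for $\prod_{j<d}\mu^j(g)$ at level $d$.

\begin{proposition}\label{prop-twist}
There are $\kappa_d\in\Lambda$, independent of $N$, such that
\[
\tilde\sK^1((\Sigma^\ep M)^{\wedge H})\cong\cM/t\cM,\qquad t=c\mu-1,\qquad
c=u\prod_{\text{levels }1<d\mid N}(1+\kappa_dz_d),
\]
and $\Nm_d(c)=u$ for all levels $d\mid N$. In the recursive construction of the
$\kappa_d$, each may be chosen freely in its class modulo $\Phi_d$.
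\end{proposition}
\begin{proof}
Formula \eqref{eq-levels} also holds for $\tau$-twisted groups, with coefficients
in the cohomology of the fixed spheres; it suffices to check this on orbits. On
$T^{H/C_d}$ this local system has monodromy $u$ along each coordinate circle. So
it is trivial on each component of $\tilde T^{C_d}$, and $\mu^d$ acts by $u$ at
level $d$. The twisted height spectral sequence has the same $E_1$-term as the
untwisted one and collapses rationally. Hence it collapses, and $\tau$ has a Thom
class $b$ over $\tilde T$. Write $\mu b=cb$ with $c\in\cR^\times$. Then
$\Nm_d(c)=u$. In particular $c\mu-1$ is injective in both degrees, and the Wang
sequence gives the isomorphism.

We now normalize $c$ by changing $b$. Suppose $c=c'(1+g)$ with
$g\in\cR^{\ge w-1}$ and $c'=u\prod_{1<d<w}(1+\kappa_dz_d)$. At each level $c'$ is
a polynomial in $X$, so $\Nm_d(1+g)$ has cohomological degree zero. For $d\mid w$,
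the part of degree $w/d-1$ of $\Nm_d(1+g)-1$ is the class of $g$ in $\gr^{w-1}$ at
level $d$. This class therefore vanishes if $d<w$, and it also vanishes if $w=1$.
Unless $w>1$ is a level dividing $N$, \eqref{eq-image} shows that the class of $g$
lies in $\im\theta$.

If $w=d>1$ is such a level, then $\gr^{d-1}$ has rank one at level $d$. By
Proposition \ref{prop-strings}, $g\equiv\kappa_dz_d$ modulo $\im\theta$, where only
the class of $\kappa_d$ modulo $\Phi_d$ matters. This class is determined by
$\Nm_d(c)=u$. After moving the factor $1+\kappa_dz_d$ into $c'$, the class of $g$
again lies in $\im\theta$.

Choose $g'\in\cR^{\ge w}$ with $\theta g'=-g/(1+g)$ and replace $b$ by $(1+g')b$.
Then $g\in\cR^{\ge w}$. The filtration is finite, so the process ends.
\end{proof}

\section{Estimates at a single level}\label{sec-level}

Let $d=p^i>1$ and $\fo=\Z_p[\zeta_d]$. At level $d$, the elements
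$x_0,\dots,x_{d-1}$ span an $\fo$-algebra $L=L_d$ of functions on the $d$-th roots
of unity. By \eqref{eq-product}, the image of $\cD$ at level $d$ is
$\bigoplus_kx_{2kd}L$. The operator $t$ acts on each summand as it does on $L$,
with determinant $\pm(u-1)$. Let $L^\circ\subseteq L$ consist of those
$\Lambda$-linear combinations of $x_0,\dots,x_{d-1}$ which vanish at all levels
$<d$.

We have
\begin{equation}\label{eq-values}
x_v(q^j)\sim\tbinom jv_q\,(q)_v/(q)_{\lfloor v/2\rfloor},\qquad
\tr x_v:=\textstyle\sum_{j<d}\mu^jx_v=d\,x_v(0).
\end{equation}
The function $x_{d-1}$ is supported at $\zeta_d^{-1}$. Its value there is
$\sim\theta_1\cdots\theta_{d-1}$, of valuation
\[
\vartheta_i=\tfrac i2\quad(p\text{ odd}),\qquad\vartheta_i=\tfrac{i+1}2\quad(p=2).
\]
All of $\tr L$ has valuation $\ge\vartheta_i$, and
$\lambda_i=\vartheta_i+\val\eta_d$.

\begin{lemma}\label{lem-kappa}
For $1\le i\le2a-2$ we can choose $\kappa_d\sim p^{e_i}s^{j_i}$.
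\end{lemma}
\begin{proof}
We have $0\le j_i<\varphi(d)$, and must show $\val\kappa_d(\zeta_d)=a-\lambda_i$.
The norm condition reads
\[
1+\kappa_d(\zeta_d)z_d(\zeta_d^{-1})=
u^{1-d}\prod_{1<d'<d}\Nm_d(1+\kappa_{d'}z_{d'})^{-1}.
\]
Let $d'=p^{i'}$. By induction and \eqref{eq-values}, the values of
$\kappa_{d'}z_{d'}$ have valuation $>1$. Taking logarithms, it is enough to show
that $\tr((\kappa_{d'}z_{d'})^k)/k$ has valuation $>a$ for all $k\ge1$.

The denominator of $x_{d'-1}$ has valuation $\le i'/2$ at $\zeta_{d'}$, hence
$\le i'/4$ at $\zeta_d$. So for $k=1$ we get at least $e_{i'}+i-i'/4>a$. For
$k\ge2$ we get at least $\vartheta_i+ke_{i'}-\val k$, where
$e_{i'}\ge\max(1,a-\frac{i+1}2)$. This is $>a$ for odd $p$ and $\ge a$ for $p=2$.
For $p=2$ we gain strictness from $z_{d'}^2\in s\cD$.
\end{proof}

We fix such a choice. Below, $p^x$ denotes any element of $\fo$ of valuation $x$,
and lengths of $\fo$-modules are normalized so that $\fo/p$ has length one.

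\begin{proposition}\label{prop-exp}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Let $k\ge e_{i-1}$ be an integer and $g\in\sum_{v<d}\Lambda x_v$. If $p=2$,
$a\ge2$ and $k=0$, assume that $g$ vanishes at all levels $\le2^{2a-2}$. Then
$p^{k+1}g\in tL^\circ$ at level $d$.
\item If $p$ is odd and $i\le2a-2$ is even, then $p^{e_i+1}L\subseteq tL$.
\item If $p=2$, $a\ge2$ and $i\ge2a-1$, then $2^{1/2}L\subseteq tL$.
\end{enumerate}
\end{proposition}
\begin{proof}
For any $t$-stable lattice $L'\subseteq L$, the module $L'/tL'$ has length $a$. So
\begin{equation}\label{eq-length}
\operatorname{length}L'/(tL'+p^xL')\ge l\quad\Longrightarrow\quad
p^{a-l+x}L'\subseteq tL'.
\end{equation}
Since $\theta_v\mid q^v-1$, the cokernel of $\mu-1$ on $L$ is
$\fo x_{d-1}\oplus\bigoplus_{0<v<d}\fo/\theta_v$.

\emph{Step 1: small levels.} Let $i\le2a-2$, and $i\le2a-3$ if $p=2$. By Lemma
\ref{lem-kappa}, $c\equiv1$ modulo $pL$. So \eqref{eq-length} with $x=1$ gives
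$p^{a-\vartheta_i}L\subseteq tL$. This proves (b). Since
$(q^{d/p}-1)L\subseteq L^\circ$, it also proves (a) for odd $i\le2a-3$.

\emph{Step 2: $i=2a-1$ and $a\ge2$.} Put $d'=d/p$. Let $L'\subseteq L$ have basis
$\Phi_{d'}x_v$ for $v$ in a block of size $d'$, and $x_v$ for the other $v$. It
comes from the elements vanishing at level $d'$, so it is a $\mu$-stable ideal,
and $(q^{d'/p}-1)L'\subseteq L^\circ\subseteq L'$. In this basis, $\theta_v$ is
divided by $\Phi_{d'}$ at odd multiples of $d'$ and multiplied by $\Phi_{d'}$ at
even multiples. The new coefficients still divide $q^v-1$.

For odd $p$, their valuations are $\le1/p$ and add up to $a-\frac12$. Also
$c\equiv1$ modulo $p^{1/p}L$. So \eqref{eq-length} gives $p^{1/2}L'\subseteq tL'$.
Hence $pL\subseteq t(p^{1/2-1/p}L')\subseteq tL^\circ$, which is (a) at this level.

For $p=2$, the valuations are $\le\frac14$ and add up to $a-\frac12$. We have
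$\val\kappa_{d'}(\zeta_d)=\frac14$, and $x_{d-1}L'\subseteq\Phi_{d'}L'$ by
\eqref{eq-values}. Thus $(c-1)L'\subseteq2^{1/4}L'$. By \eqref{eq-length},
$2^{1/2}L'\subseteq tL'$, and so
\begin{equation}\label{eq-two}
2L^\circ\subseteq tL^\circ .
\end{equation}
Moreover $L/(tL+2^{1/4}L+\fo x_{d-1})$ has length $a-\frac14$. By
\eqref{eq-length} this proves (c) for $i=2a-1$.

\emph{Step 3: proof of \textup{(a)}.} Take $N=d$, so that
$\tilde K^1_{C_d}(M^{\wedge d})=\cR/t\cR$. The elements of $\cR$ vanishing below
level $d$ form $L^\circ$. Define $\xi_d$ as in Lemma \ref{lem-unit}(c), with the
value $p^{k+1}$. Then $p^{k+1}L\subseteq tL^\circ$ says that $\xi_d$ annihilates
$\cR/t\cR$. By Lemma \ref{lem-unit}, this is equivalent to $\xi_d1_{C_d}=0$, and it
passes from $d$ to $pd$. For $k\ge a-1$ we start from the trivial group. For
smaller $k$, the least $i$ with $e_{i-1}\le k$ is $2(a-k)-1$. Steps 1 and 2 provide
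this starting point, unless $p=2$ and $k=0$.

In that case let $d=2^{2a-1}$, and let $\sigma$ be the sign representation. There
is an exact sequence
\[
\tilde K^0_{C_{d/2}}(M^{\wedge d})\xrightarrow{\Ind}
\tilde K^1_{C_d}(M^{\wedge d}\wedge S^\sigma)\to\tilde K^1_{C_d}(M^{\wedge d}).
\]
The regular representation is $1+\sigma$ plus a complex one. So the middle group
is $\tilde K^0_{C_d}((\Sigma M)^{\wedge d})$, and
$\tilde\sK^*(\tilde T_+\wedge S^\sigma)$ is torsion-free. By the Wang sequence, the
middle group is a quotient of $\tilde\sK^0(\tilde T_+\wedge S^\sigma)$, whose image
in $\cR$ lies in $L^\circ$. Now \eqref{eq-two} shows that $2\cdot1_{C_d}$ is a
transfer from $C_{d/2}$. Hence so is $\xi_d1_{C_d}=(2-\Ind1)1_{C_d}$. By Lemma
\ref{lem-unit}, at this and all higher levels, $\xi$ annihilates the kernel of
restriction to $C_{2^{2a-2}}$. This kernel contains the class of $g$, because
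$\sK^0_{C_{2^{2a-2}}}(\tilde T)$ is torsion-free.

\emph{Step 4: proof of \textup{(c)}.} Suppose (c) holds at level $d$. Modulo
$(2,\Phi_d)=(2,s^{d/2})$, the element $x_d$ is $\mu$-invariant and annihilates
everything that vanishes at level $d$. By \eqref{eq-product}, the matrix of $t$ on
$L_{2d}/s^{d/2}$ is therefore block triangular, and both diagonal blocks are the
matrix of $t$ on $L_d/2$. Lift it to a block triangular matrix over $\F_2[[s]]$.
Each diagonal block has a cokernel of dimension $ad/2$, annihilated by $s^{d/4}$.
So the whole cokernel has dimension $ad$ and is annihilated by $s^{d/2}$. Thus
$L_{2d}/(t,s^{d/2})$ has $2^{ad}$ elements, as many as $L_{2d}/tL_{2d}$. This is (c)
at level $2d$.
\end{proof}

\section{Cyclic groups}\label{sec-cyclic}

Fix a pair $(f,h)=(f_\alpha,h_\alpha)$ from Proposition \ref{prop-strings}. For
$g\in\cD$ let $[g]$ be the class of $gf$ in $\overline\cM=\cM/t\cM$. It is zero if
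$g$ agrees with an element of $t\cD$ at all levels $\le h$.

\begin{lemma}\label{lem-order}
Let $I=[w,w+d)\subseteq[0,h)$ be a block, $d=p^i$ and $k\ge e_i$. Suppose that
$y,z\in\cD$ satisfy $p^ky=tz$ at all levels $\le d$. Then
$p^{k+\nu(I)}[x_wy]=0$.
\end{lemma}
\begin{proof}
Let $d<d'\le h$ be a level, and let $g\in\cD$ vanish at the levels in $(d',h]$. If
$k=0$, in which case $i\ge2a-2$, assume also that $g$ vanishes at the levels
$\le d$. We claim that
\begin{equation}\label{eq-Phi}
p^k(p-\Phi_{d'})[g]=0.
\end{equation}
At level $d'$, write $g=\sum\Pi_{I'}x_{w'}g_{I'}$ over the blocks
$I'=[w',w'+d')$, with $g_{I'}\in\sum_{v<d'}\Lambda x_v$. Here $\Pi_{I'}$ is the
product of the $\Phi_{|I''|}$ over blocks $I''\supsetneq I'$ of size $\le h$.
Proposition \ref{prop-exp}(a) gives $p^{k+1}g_{I'}=tz_{I'}$ at level $d'$, with
$z_{I'}$ vanishing at the lower levels. Then
$t\sum\Pi_{I'}x_{w'}z_{I'}$ equals $p^k(p-\Phi_{d'})g$ at level $d'$, and both
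vanish at the other levels $\le h$. This proves \eqref{eq-Phi}.

Let $d_1<\dots<d_\nu$ be the sizes of the blocks in $[0,h)$ strictly containing
$I$, and put $\Pi=\prod_l\Phi_{d_l}$. Take $g=x_wy$ if $k>0$, and $g=x_wy-t(x_wz)$
if $k=0$. At the levels $\le h$, the element $\Pi x_w$ is $\mu$-invariant and
vanishes above $d$. So $p^k\Pi[g]=0$. Now apply \eqref{eq-Phi} to the terms of
\[
(p^\nu-\Pi)g=\sum_{l=1}^\nu p^{l-1}(p-\Phi_{d_l})\,
\Phi_{d_{l+1}}\cdots\Phi_{d_\nu}\,g.\qedhere
\]
\end{proof}

We may replace $y$ by $\mu^{-w}(y)$ in the lemma, since the two agree at the
levels $\le d$. Sorting the proper subblocks of $I$ by their last element, and
using $\val\Phi_{d'}(\zeta_d)=\varphi(d')/\varphi(d)$ for $d'<d$, we also get
\begin{equation}\label{eq-count}
\sum_{I'\subsetneq I}\varphi(|I'|)=\varphi(d)\lambda_i.
\end{equation}

Fix $r\ge0$ and put
\[
W=\overline\cM/(p\overline\cM+\overline\cM[p^r])\cong
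p^r\overline\cM/p^{r+1}\overline\cM .
\]
For an interval $I=[w,w')$, let $Q_I$ be the image of $\cD^{\ge w}f$ in $W$ modulo
that of $\cD^{\ge w'}f$.

\begin{proposition}\label{prop-bound}
$\dim_{\F_p}Q_{[0,h)}\le m_r(h)$.
\end{proposition}
\begin{proof}
Let $I=[w,w+d)\subseteq[0,h)$ be a block, $d=p^i$. Call it \emph{special} if $p=2$,
$i$ is even, $2\le i\le2a-2$ and $\ell(I)=r-1$. Call it \emph{dead} if
$\ell(I)<r$ and it is not special. Call it \emph{critical} if $\ell(I)=r$ and
$i\ge1$.

\emph{Step 1: if $I$ is dead, then $\eta_dx_{w+d-1}f=0$ in $W$.} By
\eqref{eq-product} and Lemma \ref{lem-order}, we need $p^kz_d\in t\cD$ at the
levels $\le d$, for some $k$ with $e_i\le k\le r-\nu(I)$. For $i=0$ take $k=a$. For
$i\ge1$, Proposition \ref{prop-exp}(a) allows $k=e_{i-1}+1$. This is $e_i+1$ unless
$i\le2a-2$ is even, and then it is $e_i+2$. That suffices for $p=2$, because $I$ is
not special. For odd $p$, multiply Proposition \ref{prop-exp}(b) by $\eta_d$ to get
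$k=e_i+1$.

\emph{Step 2: $\dim Q_I\le\varphi(d)\lambda_i+j_i=\varphi(d)(a-e_i)$ if $I$ is
critical, and $\dim Q_I\le\varphi(d)\lambda_i$ if $I$ is special.} Let $c_d$ be the
product defining $c$, truncated after level $d$. If $I$ is critical, put
$y=(c_d-1)/p^{e_i}\in\cD$. If $I$ is special, choose $y\in\cD$ with
$2^{e_i+1}y=s^{d/4}(c_d-1)$ at the levels $\le d$. This is possible by Lemma
\ref{lem-kappa}, since $j_i=d/4$ and $s^{d/2}z_d\sim2z_d$ at these levels. There
$c_d-1=t1$, so Lemma \ref{lem-order} gives $x_w\mu^{-w}(y)f=0$ in $W$. Hence
$Q_I/\Phi_dQ_I=Q_I/s^{\varphi(d)}Q_I$ is a quotient of
\[
E=L/\langle y,tx_1,\dots,tx_{d-1}\rangle .
\]
By the determinant, $E$ has length $a-e_i$ in the critical case and $\lambda_i$ in
the special case. So it is enough to show $\Phi_dQ_I=0$. By Nakayama's lemma, this
holds if $E$ is annihilated by an element of valuation $<1$. We distinguish three
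cases.

(i) \emph{$I$ is critical, $i\le2a-2$, and $i=1$ or $i$ is even.} Here we argue
directly. We have $y\sim s^{j_i}z_d$ modulo $p\cD$, so $s^{j_i}\eta_d$ annihilates
$Q_{\{w+d-1\}}$. For $0<v<d$, \eqref{eq-theta} shows that $\theta_{w+v}$ annihilates
$Q_{\{w+v-1\}}$. The bound follows from \eqref{eq-count}.

(ii) \emph{$I$ is special, or critical with $i$ odd and $3\le i\le2a-3$.} Then
$c-1\in pL+\fo x_{d-1}$, and $x_{d-1}\mu(x_v)=0$ in $L$ for $v>0$. Also
$\val\theta_v\le\frac12$. So the elements $tx_v/\theta_v$ with $0<v<d$, together
with $x_{d-1}$, form a basis of $L$. By the length of $E$, the coefficient of
$x_{d-1}$ in $y$ has valuation $0$ if $p=2$, and $\frac12$ if $p$ is odd. For $p=2$
it follows that $2^{1/2}E=0$. For odd $p$ we have $y\in\fm L$, so $E$ is
annihilated by an element of valuation $<\frac12+\frac12$.

(iii) \emph{$I$ is critical and $i\ge2a-1$.} Then $E=L/tL$. If $p=2$ and $a\ge2$,
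use Proposition \ref{prop-exp}(c). Otherwise, Proposition \ref{prop-exp}(a) shows
that at the levels $\le d$ each $(p-\Phi_d)x_v$ with $v<d$ is a combination of
$y,tx_1,\dots,tx_{d-1}$. Hence $\Phi_dQ_I$ lies in the image of the elements of
$\cD^{\ge w}$ which vanish at all levels $\le d$. This image is spanned by the
classes of
\[
\Phi_d\prod_{v\in I'\subsetneq I}\Phi_{|I'|}\cdot x_v\qquad(v\in I).
\]
These lie in $s\Phi_dQ_I$ if the product is nonempty. Suppose it is empty. If $p$
is odd, then $v$ is odd and $\theta_{v+1}$ is a unit. As $c\equiv1$ modulo
$\fm\cD$, the relation $tx_{v+1}$ gives $x_v\in sQ_I$. If $p=2$, then $v=w+d-1$, and
the relation $tx_{w+d}$ gives $\Phi_dx_v=0$ in $Q_I$. So
$\Phi_dQ_I=s\Phi_dQ_I$, and this module is zero.

\emph{Step 3: summation.} The function $\ell$ strictly increases on passing to a
subblock, and it increases by at least two below a special block. So the critical
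and special blocks are disjoint, and all their proper subblocks have $\ell>r$. By
Step 2 and \eqref{eq-count}, each of them contributes at most the terms of $m_r(h)$
belonging to it and its subblocks.

Let $v$ lie in none of them. Then $Q_{\{v\}}$ is cyclic and annihilated by
$\theta_{v+1}$. If some block ending at $v$ is dead, let $d$ be the least size of
such a block. By Step 1, $Q_{\{v\}}$ is then also annihilated by $\eta_d$. In either
case $\dim Q_{\{v\}}\le\sum\varphi(|I|)$, summed over the blocks ending at $v$ which
are not dead. Since $j_0=1$, these are the remaining terms of $m_r(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For each $\alpha$, lift a basis of $Q_{[0,h_\alpha)}$ to $W$. Modulo the span of
these lifts, each $x_vf_\alpha$ with $v<h_\alpha$ lies in the image of
$\cM^{\ge w_\alpha+h_\alpha}$. By Proposition \ref{prop-strings} and descending
induction on the filtration, the lifts span $W$. Thus
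\begin{equation}\label{eq-upper}
\dim p^r\overline\cM/p^{r+1}\overline\cM\le\sum_\alpha m_r(h_\alpha).
\end{equation}
By \eqref{eq-count}, $\sum_I\varphi(|I|)\nu(I)=\sum_I\varphi(|I|)\lambda_i$, where
$|I|=p^i$. Therefore
\[
\sum_{r\ge0}m_r(h)=\sum_I\varphi(|I|)\bigl(\nu(I)+a-\lambda_i\bigr)
=a\sum_I\varphi(|I|).
\]
On the other hand, $t$ has determinant $\pm(u-1)^{b_\ep(N/d)}$ at level $d$. So
\[
\log_p|\overline\cM|=a\sum_d\varphi(d)b_\ep(N/d)=
a\sum_\alpha\sum_{I\subseteq[0,h_\alpha)}\varphi(|I|).
\]
Hence \eqref{eq-upper} is an equality for every $r$. The same argument applies to
the image of $\cD$ in $\cR$ for $N=h$, which shows that $\Gamma(h)$ exists. We
conclude that $\overline\cM\cong\bigoplus_\alpha\Gamma(h_\alpha)$.

By Lemma \ref{lem-unit}(a),
$K_\ep(\cO_{n+1}^{\otimes N}\rtimes C_N)\cong
\tilde K^1_H((\Sigma^\ep M)^{\wedge H})$. Now apply \eqref{eq-prime-to-p} and
Propositions \ref{prop-twist} and \ref{prop-strings}.
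\end{proof}

\section{Arbitrary groups}\label{sec-infinite}

Call a twist \emph{orientable modulo $p^e$} if its $K$-theory with coefficients in
$\Z/p^e$ contains a class restricting to a generator at each point. Since
$KU_p/p^e$ has a unital $KU_p$-bilinear product, such a class gives a Thom
isomorphism, and the property passes to sums and pullbacks. The first part of the
next proof is the extension argument of Chadwick and Mandell \cite{CM}.

\begin{lemma}\label{lem-exp}
Let $e\ge1$ and $\gamma\in p^e\Z_p$. There is a map of $H$-spaces
$\chi\colon U\to BGL_1(KU_p)$ which is orientable modulo $p^e$, and whose loop map
sends a line bundle $\cL$ to $\exp(\gamma(\cL-1))$.
\end{lemma}
\begin{proof}
The series defines a unit of $K^0(\bC P^\infty;\Z_p)$ congruent to $1$ modulo
$p^e$, and so a map $\Sigma^2\bC P^\infty_+\to B^2GL_1(KU_p)$. The Bott map
$\Sigma^2\bC P^\infty_+\to BU$ is surjective on cohomology, so its cofibre has free
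homology in even degrees. The target has only even homotopy groups. Hence our map
extends to $BU$. Let $\chi$ be the loop map of an extension.

On $\Sigma\bC P^\infty_+$ the clutching function of $\chi$ is $1$ modulo $p^e$. So
$\chi$ is orientable modulo $p^e$ there, and hence on
$\prod_{j<k}\Sigma\bC P^j_+$. The product map from this space to $U(k)$ is split
injective on cohomology. Therefore the twisted Atiyah--Hirzebruch spectral sequence
of $U(k)$ with coefficients in $\Z/p^e$ collapses. The groups are finite, so we can
pass to the limit over $k$.
\end{proof}

\begin{proposition}\label{prop-div}
Let $P$ be a finite $p$-group of exponent $p^m>1$. Every nonzero cyclic summand of
$K^P_*(\cO_{n+1}^{\otimes P})$ has order at least $p^{e_m}$.
\end{proposition}
\begin{proof}
Put $l=1+\lfloor m/2\rfloor$. We may assume $e=e_m=a-l\ge1$. Let
$\iota\in K^1(T)$ be the generator.

For each cyclic subgroup $C\subseteq P$ there is $\beta_C\in K^1_C(\R^C)$ which
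vanishes on proper subgroups, and whose restriction to the diagonal has character
$p^l\iota$ on generators. This is clear for $C=1$. For $|C|=d=p^i>1$, we first find
such a class with
\[
(1-\zeta_d^{d/p})\prod_{0<j<d/2}(1-\zeta_d^j)
\]
in place of $p^l$. For odd $p$, take $1-q^{d/p}$ times the Thom class. For $p=2$,
take the generator for the sign representation times the Thom class of its
complement. The displayed number has valuation $\lambda_i\le l$, so it divides
$p^l$ in $\Z[\zeta_d]$, and a suitable multiple gives $\beta_C$.

Pull $\beta_C$ back to $T^P$ and put
$\Omega=\sum_C\Ind_C^P\beta_C\in K^1_P(T^P)$. Now fix a cyclic subgroup $C$ and put
$\alpha(g)=[C:\langle g\rangle]$ for $g\in C$. By the formula for induced
characters, $\Omega$ restricts on $(T^P)^C=T^{C\backslash P}$ to
$p^l\alpha\sum_o\iota_o$, where $o$ runs through the coordinates.

Take $\gamma=p^{-l}\log u$ in Lemma \ref{lem-exp}. Let $\tau_0$ be the twist of
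monodromy $u$ on $T$, pulled back along the sum map $T^P\to T$. It is orientable
modulo $p^e$. On $T^{C\backslash P}\times BC$, each of $\tau$, $\tau_0$ and
$\chi(\Omega)$ is a sum over the coordinates of twists on $T\times BC$. Their
clutching functions have characters $u^{\alpha}$, $u^{|C|}$ and $u^{\alpha-|C|}$.
So $\tau'=\tau-\tau_0-\chi(\Omega)$ is trivial on all these spaces. It is also
trivial over the origin of $T^P$.

Filter $T^P$ by the number of nonzero coordinates. The $\tau'$-twisted spectral
sequence has $E_1=\bigoplus_{[F]}K^*_{P_F}(\R^F)\otimes\Z_p$. By (F2) and
localization, this injects into the $E_1$-terms for the spaces
$T^{C\backslash P}\times BC$, whose spectral sequences collapse. So it collapses
too, and $\tau'$ has a Thom class. Hence $\tau$ is orientable modulo $p^e$.

The same spectral sequence shows that $\sK^*_P(T^P)$ is free, say of rank $\rho$.
For the finite group $E=\tilde K^*_P(M^{\wedge P})$, the Thom isomorphism now gives
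$|E/p^kE|^2=p^{k\rho}$ for all $k\le e$. Together with Lemma \ref{lem-unit}(a), this
proves the claim.
\end{proof}

\begin{proposition}\label{prop-interval}
The group $\Z/p^k$, $k\ge1$, is a summand of $K^H_*(\cO_{n+1}^{\otimes H})$ for some
finite subgroup $H\subseteq G$ if and only if $k_-(p^a)\le k\le k_+(p^a)$. Moreover
$a+c_p\le k_+(p^a)\le a+f_p$.
\end{proposition}
\begin{proof}
By (F3) and Brauer induction, $K^H_*(\cO_{n+1}^{\otimes H})$ is a summand of the sum
of its restrictions to $p$-elementary subgroups. By \eqref{eq-prime-to-p} and Lemma
\ref{lem-dec}, it is therefore enough to consider $p$-subgroups $P\subseteq G$. The
condition on $k$ is then necessary, by Proposition \ref{prop-div} and the definition
of $k_+$.

Let $p^{k(P)}$ be the exponent of $K^P_*(\cO_{n+1}^{\otimes P})$. By Lemma
\ref{lem-unit}(b), it is the order of $1_P$. If $P$ is cyclic of order $p^m$, then
Theorem \ref{thmB} gives $k(P)=a+m$. Indeed $\sigma_0(p^m)=1$, and the maximum
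$a-1+m$ of $\ell$ is attained only at blocks of size one. If $P$ is not cyclic,
choose a normal subgroup $P_0$ with $P/P_0\cong C_p\times C_p$. In $R(P)$ we have
\[
p=\sum_{P_0\subsetneq P'\subsetneq P}\Ind_{P'}^P1-\Ind_{P_0}^P1.
\]
Using Lemma \ref{lem-unit}(b) again, we get $k(P)\le1+\max_{P'\subsetneq P}k(P')$ for
every $P\ne1$. This proves the bounds on $k_+$. It also shows that every integer in
$[a,k_+]$ is of the form $k(P)$.

Finally let $k_-\le k<a$. Then $k=e_m$ for some $1\le m\le c_p$. The group
$\Gamma(p^m)$ has $\varphi(p^m)-j_m>0$ summands of order $p^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In \eqref{eq-CEKN}, write $B^{\otimes F}=D^{\otimes G_F}$ with
$D=B^{\otimes G_F\backslash F}$. Lemmas \ref{lem-dec} and \ref{lem-unit}(a), (F2) and
Proposition \ref{prop-interval} show that each term is a finite sum of cyclic groups
of the stated kinds. We must show that every kind occurs infinitely often.

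Let $P\subseteq G$ be a finite subgroup and $l\ge3$. There is a $P$-invariant set $F$
of size $l|P|$ which is not a coset of a subgroup, because two distinct cosets of
equal size share at most half of their elements. For such $F$, the algebra $D$ has
at least two tensor factors. So if $\Z/p^a$ is a summand of $K_*(B)$, then both
$\cO_{n+1}$ and $S\cO_{n+1}$ are summands of $D$ in $KK$. In \eqref{eq-colour},
assign one of them to $P$ and the other to $G_F\setminus P$. We see that
$K^P_*(\cO_{n+1}^{\otimes P})$ and $K^P_*((S\cO_{n+1})^{\otimes P})$ are summands of
the term of $F$. By Lemma \ref{lem-unit}(a), each $\Z/p^k$ in the statement thus
occurs infinitely often in both degrees.

If $\tilde K_0(A)$ has positive rank, then every $F$ contributes $\Z$ in degree zero.
Suppose $K_1(A)$ has positive rank. Then $K^*_{G_F}(\R^F)$ is a summand of the term
of $F$. It is $R(G_F)$ in degree one if $|F|$ is odd. It is $R(G_F)$ in degree zero if
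$|F|$ is a power of two and $F$ is not a coset.
\end{proof}

\section{Examples}\label{sec-examples}

\begin{example}
For $N=2$ and even $n$, Theorem \ref{thmB} returns Izumi's
$K_0=\Z/2n\oplus\Z/\frac n2$ and $K_1=0$. In the range $p^{2a}\mid N$ it gives, for
instance,
\[
\begin{array}{c|c|c}
&K_0&K_1\\\hline
\cO_3^{\otimes4}\rtimes C_4&\Z/8\oplus\Z/4&0\\
\cO_3^{\otimes8}\rtimes C_8&\Z/16\oplus(\Z/8)^2\oplus\Z/4\oplus(\Z/2)^6&(\Z/2)^6\\
\cO_4^{\otimes9}\rtimes C_9&(\Z/27)^4\oplus\Z/9\oplus(\Z/3)^{14}&(\Z/3)^{12}
\end{array}
\]
\end{example}

\begin{example}[Wreath products]
Let $\pi$ be the fundamental group of the Klein bottle, so that
$K_0(C^*_r(\pi))=\Z$ and $K_1(C^*_r(\pi))=\Z\oplus\Z/2$. For $G=\mathrm{SL}(2,\Z)$
we have $c_2=f_2=2$, and $K_*(C^*_r(G))$ is free. Theorem \ref{thmA} gives, in both
degrees,
\[
K_\ep\bigl(C^*_r(\pi\wr\mathrm{SL}(2,\Z))\bigr)\cong
\bigoplus_\N\bigl(\Z\oplus\Z/2\oplus\Z/4\oplus\Z/8\bigr).
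\]
\end{example}

\begin{thebibliography}{BMMS86}
\bibitem[Ati66]{Atiyah} M.~F. Atiyah, \emph{Power operations in $K$-theory},
Quart. J. Math. Oxford 17 (1966), 165--193.
\bibitem[AS69]{AS} M.~F. Atiyah and G.~B. Segal, \emph{Equivariant $K$-theory and
completion}, J. Differential Geom. 3 (1969), 1--18.
\bibitem[BB97]{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness
properties of groups}, Invent. Math. 129 (1997), 445--470.
\bibitem[BS22]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology},
Ann. of Math. 196 (2022), 1135--1275.
\bibitem[BMMS86]{BMMS} R.~R. Bruner, J.~P. May, J.~E. McClure and M.~Steinberger,
\emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176,
Springer, 1986.
\bibitem[Bun23]{Bunke} U.~Bunke, \emph{$K$-theory of crossed products via homotopy
theory}, arXiv:2311.06562.
\bibitem[CM15]{CM} S.~G. Chadwick and M.~A. Mandell, \emph{$E_n$ genera}, Geom.
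Topol. 19 (2015), 3193--3232.
\bibitem[CEKN22]{CEKN} S.~Chakraborty, S.~Echterhoff, J.~Kranz and S.~Nishikawa,
\emph{$K$-theory of non-commutative Bernoulli shifts}, arXiv:2210.09209.
\bibitem[Dad78]{Dade} E.~C. Dade, \emph{Endo-permutation modules over $p$-groups,
I}, Ann. of Math. 107 (1978), 459--494.
\bibitem[Izu17]{Izumi} M.~Izumi, \emph{The $K$-theory of the flip automorphisms},
arXiv:1701.01946.
\bibitem[Kar02]{Karoubi} M.~Karoubi, \emph{Equivariant $K$-theory of real vector
spaces and real projective spaces}, Topology Appl. 122 (2002), 531--546.
\bibitem[Pri19]{Pridham} J.~P. Pridham, \emph{On $q$-de Rham cohomology via
$\Lambda$-rings}, Math. Ann. 375 (2019), 425--452.
\bibitem[Seg68]{Segal} G.~Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES
34 (1968), 129--151.
\end{thebibliography}

\end{document}
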